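\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\gev}{\,\mathrm{GeV}}
\newcommand{\tev}{\,\mathrm{TeV}}
\newcommand{\gcm}{\,\mathrm{g\,cm^{-2}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sh}{\hat s}

\title{Muon Excess in Cosmic Rays:\\ How Heavy Can a Hidden Sector Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive upper limits on the muon signal of heavy new physics in air showers. They hold for any multiplicity and decay kinematics, include all secondary hadrons, and depend on the new physics only through one integral $\cS$ of the parton cross section. To account for either the DELPHI muon bundles or the muon excess at the Pierre Auger Observatory one needs $\cS\geq 40\tev^{-4}$. Unitarity then limits the production threshold to $0.18\tev$ for a scalar gluon portal, $0.24\tev$ for a vector quark portal, and $1.3\tev$ for any parton process whose range is at most four times the inverse threshold. The narrow Hidden Valley resonance proposed by Gehrmann, Greiner and Schwaller supplies less than one of the 22 excess DELPHI events through either portal. We also convert LHC cross section limits into limits on the bundle rate.
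\end{abstract}

\section{Introduction}

ALEPH \cite{aleph} and DELPHI \cite{delphi} recorded more cosmic muon bundles of very high multiplicity than simulations predicted. DELPHI saw 78 events with at least 70 muons. Even for pure iron primaries the expectation, as extracted in \cite{ggs}, is 56. ALICE later found that its own rate of such bundles is reproduced by two of three newer interaction models if the primaries are heavy \cite{alice1,alice2}.

A second discrepancy persists at higher energy. At $10^{19}\,$eV the simulated muon number must be raised by a quarter or more to match the central value measured by the Pierre Auger Observatory, although the relative fluctuations are well described \cite{auger,albrecht}.

Hidden Valleys \cite{sz} with nearly conformal dynamics turn a heavy mediator into many soft particles \cite{strassler}. Gehrmann, Greiner and Schwaller \cite{ggs} proposed that a mediator $X$ with $m_X\gtrsim200\gev$, decaying into about 50 muons, causes the DELPHI excess. They estimated that $X$ must appear in a fraction $\kappa\simeq5$--$10\%$ of the showers at $10^7$--$10^8\gev$, and treated $\kappa$ as a free parameter. They also linked $X$ to the CDF multi-muon events \cite{cdf}, which D0 did not confirm \cite{d0}. Electroweak processes with many bosons have likewise been studied as a source of muons \cite{morris,brooijmans}.

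The existing constraints on such ideas are either specific to a model or qualitative. ATLAS and CMS set strong limits on benchmark conformal showers \cite{atlas,cms}; the ATLAS muon search, for instance, requires prompt decays. Production inside air showers, including that by secondaries, has been simulated for particular processes \cite{illana,reininghaus}. Ostapchenko has argued that a modified first interaction needs a cross section of hadronic size to explain the Auger excess \cite{ostapchenko}, and the muon fluctuations are known to restrict such modifications \cite{auger,albrecht}. We know of no limit on the muon signal that holds for an arbitrary final state produced anywhere in the cascade.

Here we derive such limits, eqs.~\eqref{eq:bundle} and \eqref{eq:shift}, and from them the largest mass scale at which either excess can be explained. The mass limits use no collider search. Bounding a mass by comparing a required rate with unitarity follows Griest and Kamionkowski \cite{gk}. Unitarity and dispersion relations have also been applied to air showers induced by neutrinos \cite{bhg,gw}.

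Section 2 collects the properties of ordinary showers that we use. Section 3 contains the limits, section 4 their relation to LHC data, and section 5 a summary. The counting of bundles is carried out in the appendix.

\section{Air Showers and Muons}\label{sec:showers}

Consider a primary of energy $E$ and zenith angle $\theta$. A nucleus is treated as a superposition of nucleons, and the composition is left arbitrary. The slant depth $t$ runs from $0$ to $D\leq D_0/\cos\theta$, where $D_0$ is the vertical depth of the atmosphere. In natural units $1000\gcm=0.2184\gev^3$. Only hadrons above $E_{th}=5\tev$ will matter. They travel along the shower axis, and we neglect the rest energy they pick up from their targets. In every shower and at every depth their energies then obey
\begin{equation}\label{eq:energy}
 \sum_i E_i(t)\leq E .
\end{equation}
This is the only property of the cascade needed for the Auger limit.

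For the bundles we use four more inputs. First, we model DELPHI as a horizontal detector with \cite{delphi}
\begin{equation}
 A=75\,\mathrm{m}^2,\qquad T=1.6\times10^6\,\mathrm{s},\qquad \epsilon=52\gev,\qquad D_0=1000\gcm .
\end{equation}
Here $A$ is the area, $T$ the live time and $\epsilon$ the energy a vertical muon needs to cross the rock.

Second, we bound the isotropic all-particle flux by
\begin{equation}\label{eq:flux}
 \Phi(E)\leq \frac{C}{E^{3}}\min\big\{1,(E/E_k)^{0.3}\big\},\qquad
 C=5\times10^6\,\frac{\mathrm{GeV}^2}{\mathrm{m^2\,s\,sr}},
\end{equation}
with $E_k=3\times10^6\gev$. This is twice the reference spectrum of \cite{alice2}.

Third, energetic hadrons are attenuated. Above $E_{th}$ their interaction length in air is at most $\lambda=120\gcm$, corresponding to about $200\,$mb (see the cross sections collected in \cite{illana}). Let $z_j$ be the energy fractions of the long-lived hadrons leaving a collision. We take $\langle\sum_j z_j^2\rangle\leq Z=0.4$; for nucleons this is about the size of the larger moment $\langle\sum_j z_j^{1.7}\rangle$ \cite{gaisser}. Decays can only lower $\sum_iE_i^2$, and we neglect photoproduction. The mean of this sum therefore falls at a relative rate of at least $(1-Z)/\lambda$, so that
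\begin{equation}\label{eq:att}
 \Big\langle\sum_iE_i^2(t)\Big\rangle\leq E^2e^{-t/\Lambda},\qquad \Lambda=\frac{\lambda}{1-Z}=200\gcm .
\end{equation}
Feynman scaling is not assumed.

Fourth, for the mean number of ordinary muons that reach the depth of the detector we take
\begin{equation}\label{eq:yield}
 \bar N(E,\theta)\leq (E\cos\theta/\epsilon)^{0.8}.
\end{equation}
For comparison, Elbert's parametrisation \cite{gaisser} with threshold $\epsilon/\cos\theta$ gives at most $0.75\,(E\cos\theta/\epsilon)^{0.757}$ for nuclei up to iron. For a vertical shower at $10^7\gev$ this is less than half of \eqref{eq:yield}.

\section{Hidden Sectors and Muons}

\subsection{Production in the cascade}\label{sec:basics}

We consider new states produced in the atmosphere by parton collisions with $\sqrt{\sh}\geq M$, where $M\geq100\gev$. We call these collisions exotic and put no restriction on their final state. In the leading-order parton model, the cross section of a hadron $h$ on an average nucleon $N$ of the air is
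\begin{equation}\label{eq:parton}
 \sigma_h(s)=\sum_{a,b}\int dx_1dx_2\,f^h_a(x_1)f^N_b(x_2)\,\hat\sigma_{ab}(x_1x_2s).
\end{equation}
The densities are evaluated at the scale $\sqrt{\sh}$, which we do not display. Put $\hat\sigma=\max_{a,b}\hat\sigma_{ab}$, and choose momentum densities $F_h$ and $G$ such that
\begin{equation}
 \sum_{a,b}x_1f^h_a(x_1)\,x_2f^N_b(x_2)\,\hat\sigma_{ab}\leq F_h(x_1)G(x_2)\,\hat\sigma,\qquad
 \int_0^1F_h\,dx\leq p_1,\qquad \int_0^1G\,dx\leq p_2 .
\end{equation}
We distinguish three cases.
\begin{itemize}
\item For a general process, $F_h$ and $G$ are summed over all partons. The momentum sum rule gives $p_1=p_2=1$.
\item For gluon fusion they are the gluon momentum densities. At these scales gluons carry about half of the momentum, and we take $p_1=p_2=0.6$.
\item For $q\bar q$ annihilation, $F_h$ is summed over quarks and antiquarks, while $G$ belongs to the most abundant single flavour in an isoscalar nucleon. That flavour carries about one sixth of the momentum. We take $p_1=0.6$ and $p_2=0.2$.
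\end{itemize}
About the shape of $G$ we assume only that it does not increase with $x$, as is the case for nucleon densities at these scales. We set $G=0$ for $x>1$. The strength of the new physics is measured by
\begin{equation}\label{eq:S}
 \cS=p_1p_2\int_{M^2}^\infty\frac{d\sh}{\sh^2}\,\hat\sigma(\sh).
\end{equation}
The same weight appears in the forward dispersion relation for dimension-eight operators \cite{adams}. If several mechanisms contribute, their values of $\cS$ can be added.

In \eqref{eq:parton} we trade $x_2$ for $\sh$, using $dx_2=x_2\,d\sh/\sh$ and $1/s=x_1x_2/\sh$. This gives
\begin{equation}\label{eq:master}
 \frac{\sigma_h(s)}{s}\leq\int\frac{d\sh}{\sh^2}\,\hat\sigma(\sh)\int_0^1dx_1\,F_h(x_1)\,x_2G(x_2),\qquad x_2=\frac{\sh}{x_1s}.
\end{equation}
Since $xG(x)\leq\int_0^xG\,dx'\leq p_2$, we find for every hadron and every energy
\begin{equation}\label{eq:linear}
 \sigma_h(s)\leq s\,\cS .
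\end{equation}
No extrapolation of the densities to small $x$ is involved.

A hadron of energy $E_i$ has $s=2m_NE_i$ and undergoes exotic collisions at the rate $\sigma_h/m_N\leq2E_i\cS$ per unit depth. This bound is linear in the energy, so it can be summed over the cascade with \eqref{eq:energy}. The rate integrated over all hadron tracks of any one shower is at most
\begin{equation}\label{eq:kappa}
 \bar\kappa=2DE\,\cS=4.37\times10^{-5}\;\frac{D}{1000\gcm}\;\frac{E}{10^8\gev}\;\frac{\cS}{\mathrm{TeV}^{-4}} .
\end{equation}

To compare showers with and without the new physics we construct them together. First generate an ordinary shower. Then place marks on its hadron tracks as a Poisson process with rate $\sigma_h/m_N$. At the first mark on each line of descent, delete the rest of that branch and replace it by the products of an exotic collision, with all their later interactions and decays. The result is the cascade with the exotic channel added to the ordinary ones.\footnote{Subtracting the exotic cross section from the ordinary one instead would make little difference. At $E=10^{10}\gev$ and $\cS=45\tev^{-4}$, eq.~\eqref{eq:linear} allows $0.33\,$mb per nucleon, about one percent of the hadron--air cross section per nucleon.}

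Whatever the ordinary shower looks like, it stays unmarked with probability at least $e^{-\bar\kappa}$. The fraction of exotic showers thus obeys $\kappa\leq\bar\kappa$. Moreover, the distributions $P$ and $P_0$ of any observable with and without the new physics satisfy $P\geq e^{-\bar\kappa}P_0$. Hence
\begin{equation}\label{eq:mix}
 P=e^{-\bar\kappa}P_0+(1-e^{-\bar\kappa})\,Q
\end{equation}
for some probability distribution $Q$.

\subsection{Limits from unitarity}

For massless partons of given helicity and colour, partial wave $J$ contributes at most $4\pi(2J+1)/\sh$ to the inelastic cross section. For identical partons the limit is doubled, but only even $J$ occur. In both cases the waves with $J\leq L$ add up to at most $4\pi(L+1)(L+2)/\sh$.

A process of range $R$ involves waves up to $L=R\sqrt{\sh}/2$, which we take as the definition of the range. Write $R=2\ell/M$, so that $\ell$ is the largest angular momentum at threshold. Annihilation in the $s$-wave has $\ell=0$. The choice $\ell=2$ covers resonances up to spin two, as well as a completely black disc of radius $4/M$. With $y=\sqrt{\sh}/M$,
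\begin{equation}\label{eq:unit}
 \cS\leq\frac{8\pi}{M^4}\int_1^\infty\frac{dy}{y^5}\,(\ell y+1)(\ell y+2)=\frac{4\pi(\ell+1)^2}{M^4}.
\end{equation}

The usual portals to a Hidden Valley are more restricted. In the scalar gluon portal, two gluons annihilate in a colour singlet with $J=0$. The colour average gives $1/64$, the helicity average $1/2$, and the identity of the gluons a factor 2. In the vector quark portal, a $q\bar q$ pair of opposite helicities annihilates in a colour singlet with $J=1$. The factors are now $1/9$, $1/2$ and $2J+1=3$. Therefore
\begin{align}
 \text{scalar portal:}&\qquad \hat\sigma\leq\frac{\pi}{16\sh},\qquad \cS\leq0.36\,\frac{\pi}{32M^4},\label{eq:scalar}\\
 \text{vector portal:}&\qquad \hat\sigma\leq\frac{2\pi}{3\sh},\qquad\ \cS\leq0.12\,\frac{\pi}{3M^4}.\label{eq:vector}
\end{align}
These limits hold at any coupling, and for any number of resonances or a continuum above $M$.

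The resonance of \cite{ggs} decays into the hidden sector at least $99\%$ of the time. Its width into the initial partons is thus $\Gamma_{in}\leq0.01\,\Gamma_X$. For a narrow state $\hat\sigma\leq c\,(\Gamma_{in}/m_X)\,\delta(\sh-m_X^2)$, with $c=\pi^2/8$ for the scalar portal and $c=4\pi^2/3$ for the vector portal. The vector gives the larger value of $\cS$, so in both cases
\begin{equation}\label{eq:res}
 \cS\leq 10\tev^{-4}\;\frac{\Gamma_X}{m_X}\left(\frac{200\gev}{m_X}\right)^4 .
\end{equation}

\subsection{Bounding the muon bundle excess}

A small $\kappa$ does not by itself imply few bundles. An exotic shower could contain so many muons that it is selected even when its core lands far from the detector. It could also add a few muons to an ordinary bundle just below the selection threshold. The following limit allows for both effects.

Let $\Delta N_n$ be the increase in the expected number of events with at least $n$ muons. Suppose that the exotic muons are born above ground, and that $F_h\leq F_N+F_\pi+F_K$ for all hadrons in the shower. The second condition is automatic for nucleons, pions and kaons. With the inputs of section~\ref{sec:showers}, we show in the appendix that
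\begin{equation}\label{eq:bundle}
 \boxed{\;\Delta N_n\leq\frac{2\pi TAC}{n\,\epsilon}\,\big(6\Lambda+1.21\,D_0\big)\,\cS\leq\frac{38.2}{n}\;\frac{\cS}{\mathrm{TeV}^{-4}}\;}
\end{equation}
This remains true if the entire energy of the colliding hadron goes into muons, with the most favourable spectrum and lateral distribution.

The 22 excess events at $n=70$ therefore require
\begin{equation}\label{eq:need}
 \cS\geq40\tev^{-4}.
\end{equation}
Comparison with \eqref{eq:unit}--\eqref{eq:vector} gives the mass limits of table~\ref{tab:mass}.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}\hline
 production mechanism & largest $\cS M^4$ & largest $M$\\ \hline
 scalar gluon portal & $0.036$ & $0.18\tev$\\
 vector quark portal & $0.126$ & $0.24\tev$\\
 any $s$-wave process & $12.6$ & $0.75\tev$\\
 any process of range $4/M$ & $114$ & $1.3\tev$\\
 any process of range $2\ell/M$ & $4\pi(\ell+1)^2$ & $0.75\sqrt{\ell+1}\tev$\\ \hline
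\end{tabular}
\caption{Unitarity limits on $\cS$, and the largest threshold compatible with \eqref{eq:need}. The mass limits also apply to the Auger excess, by \eqref{eq:needA}.}\label{tab:mass}
\end{table}

For the resonance of \cite{ggs}, with $m_X\geq200\gev$ and $\Gamma_X\leq0.1\,m_X$, eq.~\eqref{eq:res} gives $\cS\leq1\tev^{-4}$. It follows that
\begin{equation}
 \Delta N_{70}\leq0.55,\qquad \kappa\leq4.4\times10^{-5}/\cos\theta\quad\text{for }E\leq10^8\gev .
\end{equation}
For near-vertical showers, $\kappa$ is three orders of magnitude below the value assumed there.

The estimate in \cite{ggs} also overcounts the showers that can contribute, however $X$ is produced. It assumes 500 nearly central showers above $10^7\gev$. By \eqref{eq:flux}, the expected number of such primaries whose axis crosses the detector is at most $\pi TAC/(2\times10^{14}\gev^2)\simeq9.4$. With $\kappa=10\%$ and 50 muons per decay, eq.~\eqref{eq:area} shows that these primaries send fewer than 50 muons from $X$ through the detector on average, summed over all core positions. That estimate uses 2000.

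The mass limits depend only on the fourth root of the coefficient in \eqref{eq:bundle}, which makes them insensitive to our idealisations. A higher-order correction of a factor two in the rate moves them by $19\%$. If the detector presents the full area $A$ to every direction, \eqref{eq:bundle} grows by at most a factor $2.25$ and the masses by $23\%$. Long-lived hidden particles could decay inside the rock and evade the threshold $\epsilon$. If each of their muons needs only $1\gev$ to be counted, the term $6\Lambda$ is multiplied by 52 and the masses by $2.3$. The limit of the next subsection does not depend on lifetimes at all.

\subsection{The Auger muon excess}

Let $\mu$ and $V$ be the mean and variance of the muon number at fixed primary energy, and let $\mu_0$ be the mean without new physics. Put $q=e^{-\bar\kappa}$ and let $\mu_Q$ be the mean of $Q$ in \eqref{eq:mix}. Then $\mu-\mu_0=(1-q)(\mu_Q-\mu_0)$. The law of total variance gives $V\geq q(1-q)(\mu_Q-\mu_0)^2$. Eliminating $\mu_Q$, we obtain
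\begin{equation}\label{eq:shift}
 \boxed{\;(\mu-\mu_0)^2\leq V\big(e^{2DE\cS}-1\big)\;}
\end{equation}
This holds for any mixture of nuclei and zenith angles, if $D$ is the largest slant depth in the sample.

We take the energy assignment of \cite{auger} at face value. At $E=10^{10}\gev$ the measured relative spread is $0.102\pm0.029\pm0.007$, and we allow $\sqrt V\leq0.15\,\mu$. Raising the predicted mean by a quarter means $\mu-\mu_0=0.2\,\mu$. Equation~\eqref{eq:shift} then requires $2DE\cS\geq\ln(25/9)>1.02$. The site has $D_0\simeq880\gcm$ and the sample has $\theta<80^\circ$, so $D\leq5100\gcm$. Thus
\begin{equation}\label{eq:needA}
 \cS\geq45\tev^{-4},
\end{equation}
and table~\ref{tab:mass} applies again. The measured mean has a sizeable systematic error. If the true shift is only $0.1\,\mu$, one still needs $\cS\geq16\tev^{-4}$, and the masses in the table rise by $26\%$.

The limits also apply to processes of longer range. A constant cross section $\hat\sigma_0$ above threshold, as used for multi-$W$ production \cite{morris}, has $\cS=\hat\sigma_0/M^2$. Either excess then requires $\hat\sigma_0>15\,\mathrm{nb}\times(M/\mathrm{TeV})^2$. Electroweak sphalerons, with $M\simeq9\tev$, reach only $\cS\simeq6\tev^{-4}$ even for the unsuppressed geometric value $\hat\sigma_0=\pi/m_W^2$. They can supply at most $3.3$ DELPHI events and a shift of $6\%$ in the Auger mean.

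\section{Consequences for the LHC}

The thresholds allowed by table~\ref{tab:mass} are all within reach of the LHC. For gluon fusion the cross section at $\sqrt s=13\tev$ is
\begin{equation}
 \sigma_{13}=\int\frac{d\sh}{\sh}\,\hat\sigma(\sh)\,{\cal L}(\sh),\qquad
 {\cal L}=\tau\int_\tau^1\frac{dx}{x}\,g(x)\,g(\tau/x),\qquad\tau=\frac{\sh}{s}.
\end{equation}
At $\sqrt{\sh}=750\gev$, ref.~\cite{franceschini} gives $\pi^2{\cal L}/(8\tau)=2137$, so ${\cal L}>5.7$. The luminosity ${\cal L}$ grows towards lower masses. If production takes place between $M$ and $750\gev$, then $\sigma_{13}\geq5.7\,M^2\cS/0.36$. With \eqref{eq:bundle} this becomes
\begin{equation}\label{eq:lhc}
 \Delta N_{70}\leq9\;\frac{\sigma_{13}}{\mathrm{nb}}\left(\frac{100\gev}{M}\right)^2 .
\end{equation}
Conversely, such a process can satisfy \eqref{eq:need} only if $\sigma_{13}\geq2.4\,\mathrm{nb}\times(M/100\gev)^2$. It would have occurred more than $3\times10^8$ times in $140\,\mathrm{fb}^{-1}$ of data.

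For a scalar mediator decaying promptly into a conformal shower with muons, the ATLAS limits reach $70$, $0.4$ and $0.05\,$fb at masses of $125$, $400$ and $750\gev$ \cite{atlas}. For the corresponding benchmarks, \eqref{eq:lhc} allows about $4\times10^{-4}$, $2\times10^{-7}$ and $8\times10^{-9}$ extra events in the whole DELPHI run. A limit on any other decay mode can be converted in the same way, without a shower simulation.

\section{Conclusion}

One moment of the parton cross section limits both the number of extra muon bundles and the shift of the mean muon number, whatever the hidden sector does after it is produced. The DELPHI and Auger excesses each require $\cS\geq40\tev^{-4}$. This excludes the narrow resonance of \cite{ggs}, produced through either portal, as their cause. For thresholds above $0.24\tev$ it excludes both portals at any coupling. Above $1.3\tev$ it excludes every parton process of range up to $4/M$, including those too heavy for the LHC.

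These results rest on the leading-order parton model and on the inputs stated in sections~\ref{sec:showers} and \ref{sec:basics}. They do not constrain changes to soft hadronic physics, or exotic primaries such as strangelets \cite{strangelets}. Below the masses in table~\ref{tab:mass}, unitarity alone does not exclude an explanation. For gluon fusion below $750\gev$, that window requires nanobarn cross sections at the LHC.

\appendix
\section{Counting Muon Bundles}

We use the marked showers of section~\ref{sec:basics}. An unmarked shower is the same with and without the new physics. Hence $\Delta N_n$ is at most the expected number of marked showers that put $n$ or more muons into the detector.

Fix a shower in which $N$ muons reach the plane of the detector. Let $N(\mathbf r)$ be the number that hit the detector when the core lies at $\mathbf r$. Each muon hits it for a set of core positions of area $A$, so
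\begin{equation}\label{eq:area}
 \int d^2r\,N(\mathbf r)=AN .
\end{equation}
The core positions with $N(\mathbf r)\geq n$ therefore cover an area of at most $AN/n$, for any lateral distribution.

Let $N_0$ be the value of $N$ in the ordinary shower before any branch is deleted. Let $E_X$ be the total energy of the hadrons whose branches are replaced. Each of their descendant muons needs an energy $\epsilon$, so $N\leq N_0+E_X/\epsilon$. Given the ordinary shower, the probability of a mark is at most $\bar\kappa$. The mean of $N_0$ times the indicator of a mark is thus at most $\bar\kappa\bar N$. Cores arrive at the rate $\Phi\cos\theta$ per unit horizontal area, and we obtain
\begin{equation}\label{eq:two}
 \Delta N_n\leq\frac{TA}{n}\int d\Omega\,\cos\theta\int_{E_{th}}^\infty dE\,\Phi(E)\left[\bar\kappa\,\bar N+\frac{\langle E_X\rangle}{\epsilon}\right].
\end{equation}
The angular integral covers the upper hemisphere. The lower limit is allowed because $M^2/(2m_N)>E_{th}$.

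In the first term we insert \eqref{eq:flux}, \eqref{eq:yield} and $\bar\kappa\leq2D_0E\cS/\cos\theta$. The angular integral is $\int d\Omega\,\cos^{0.8}\theta=2\pi/1.8$. The energy integral is
\begin{equation}
 \int_{E_{th}}^\infty dE\,\Phi\,E\Big(\frac E\epsilon\Big)^{0.8}
 \leq\frac C\epsilon\Big(\frac{\epsilon}{E_k}\Big)^{0.2}\left[10\Big(1-\Big(\frac{E_{th}}{E_k}\Big)^{0.1}\Big)+5\right]
 <1.087\,\frac C\epsilon .
\end{equation}
The first term of \eqref{eq:two} is therefore at most
\begin{equation}\label{eq:first}
 \frac{2\pi TAC}{n\,\epsilon}\;1.21\,D_0\,\cS .
\end{equation}

For the second term we need one cross section that bounds all hadron species. Define $\bar\sigma(s)/s$ as the right-hand side of \eqref{eq:master} with $F_h$ replaced by $F_N+F_\pi+F_K$. Then $\sigma_h\leq\bar\sigma$. The product $sx_2=\sh/x_1$ does not depend on $s$, and $G$ does not increase with $x_2$, so $\bar\sigma$ is a non-decreasing function of $s$. At fixed $\sh$ and $x_1$ we have $\int(ds/s)\,x_2G(x_2)=\int dx_2\,G(x_2)\leq p_2$. This is the usual factorisation of a Mellin moment, and it gives
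\begin{equation}\label{eq:sumrule}
 \int_0^\infty\frac{ds}{s^2}\,\bar\sigma(s)\leq3\,\cS .
\end{equation}
Being non-decreasing, $\bar\sigma$ is a superposition of steps,
\begin{equation}
 \bar\sigma(2m_NE)=\int d\nu(E')\,\Theta(E-E'),
\end{equation}
with a positive measure $\nu$ supported above $E_{th}$. In terms of $\nu$, eq.~\eqref{eq:sumrule} reads
\begin{equation}\label{eq:nu}
 \int\frac{d\nu(E')}{E'}=\int\frac{dE}{E^2}\,\bar\sigma(2m_NE)\leq6\,m_N\cS .
\end{equation}

Counting all marks, rather than only the first on each line of descent, can only increase $E_X$. Thus
\begin{equation}
 \langle E_X\rangle\leq\frac1{m_N}\int d\nu(E')\,U(E,E'),\qquad
 U(E,E')=\int_0^Ddt\,\Big\langle\sum_iE_i\,\Theta(E_i-E')\Big\rangle ,
\end{equation}
where the average in $U$ is over ordinary showers. Clearly $U=0$ for $E<E'$. The integrand of $U$ is at most $E$ by \eqref{eq:energy}. It is also at most $E^2e^{-t/\Lambda}/E'$ by \eqref{eq:att}, because $E_i\,\Theta(E_i-E')\leq E_i^2/E'$. For $E\geq E'$ we use the first estimate up to $t=\Lambda\ln(E/E')$ and the second beyond, which gives
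\begin{equation}
 U(E,E')\leq\Lambda E\,\big[1+\ln(E/E')\big].
\end{equation}
With $\Phi\leq C/E^3$ it follows that
\begin{equation}
 \int dE\,\Phi(E)\,U(E,E')\leq\frac{C\Lambda}{E'}\int_1^\infty du\,\frac{1+\ln u}{u^2}=\frac{2C\Lambda}{E'} .
\end{equation}
Together with \eqref{eq:nu}, this bounds the energy flux that enters exotic collisions:
\begin{equation}
 \int dE\,\Phi(E)\,\langle E_X\rangle\leq12\,C\Lambda\,\cS .
\end{equation}
Since $\int d\Omega\cos\theta=\pi$, the second term of \eqref{eq:two} is at most
\begin{equation}\label{eq:second}
 \frac{2\pi TAC}{n\,\epsilon}\;6\,\Lambda\,\cS .
\end{equation}
The sum of \eqref{eq:first} and \eqref{eq:second} is \eqref{eq:bundle}. The numerical coefficient follows from $2\pi TAC/\epsilon=7.25\times10^{13}\gev$ and $6\Lambda+1.21D_0=2410\gcm=0.526\gev^3$.

If the detector presents the area $A$ to every direction, the explicit factor $\cos\theta$ in \eqref{eq:two} is absent. Then \eqref{eq:first} is multiplied by $1.8/0.8=2.25$ and \eqref{eq:second} by 2.

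\end{document}
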